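# The Competitive Ratio of Online $p$-Mean Welfare Maximization, up to Absolute Constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Divisible items arrive online and are allocated to $n$ agents with normalized additive valuations. Huang, Lee, Shu and Wang determined the optimal competitive ratio for $p$-mean welfare up to lower-order factors that grow with $n$. We determine it up to an absolute constant, uniformly in $n$ and $p\in[-\infty,1]$. In particular, the ratio is $\Theta(\log n)$ for Nash welfare, $\Theta(\sqrt{n\log\log n}/\log n)$ for harmonic welfare, and $\Theta(\sqrt{n\log n})$ for egalitarian welfare.

## 1. Introduction

There are $n$ agents, and divisible items $t=1,\dots,T$ arrive one at a time. Agent $a$ has value $v_{at}\ge0$ for item $t$, and $\sum_t v_{at}=1$. When item $t$ arrives, the algorithm sees its values and irrevocably chooses shares $x_{at}\ge 0$ with $\sum_a x_{at}\le1$. The utilities are $U_a=\sum_t v_{at}x_{at}$, and the objective is
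$$M_p(U)=\Big(\frac1n\sum_a U_a^p\Big)^{1/p},$$
which is the geometric mean at $p=0$ and the minimum at $p=-\infty$.

Let $\mathrm{CR}(n,p)$ be the infimum, over online algorithms that know $n$ and $p$, of the worst-case ratio $\mathrm{OPT}/\mathrm{ALG}$. Throughout,
$$\ell=\ln n,\qquad q=-p.$$
The symbols $\lesssim,\gtrsim,\asymp$ hide constants independent of both $n$ and $p$.

### Previous results

Barman, Khan and Maiti [2] introduced the problem for general $p$. The algorithm of Devanur and Jain [3] is $1/p$-competitive for $p>0$. Banerjee, Gkatzelis, Gorokh and Jin [1] proved an $O(\log n)$ upper bound for $p=0$. The $\sqrt n$ lower bound for $p=-\infty$ is from [1, 2].

To my knowledge, the best bounds in all other cases are those of Huang, Lee, Shu and Wang [4]. They match up to constants when $p\ge(\ln\ell)/\ell$. Elsewhere they leave gaps, illustrated below. The explicit logarithmic factors in the earlier lower bounds come from the proofs in [4].

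| Exponent | Earlier lower bound | Earlier upper bound | This paper (tight) |
|---|---|---|---|
| $p=0$ | $\ell/\ln\ell$ | $\ell$ | $\ell$ |
| $q=c(\ln\ell)/\ell$, fixed $c>0$ | $\ell/\ln\ell$ | $\ell^{1+c}$ | $\ell^{1+c}/(\ln\ell)^2$ |
| fixed $0<q<1$ | $n^{\frac q{q+1}}/\ell^{1+1/q}$ | $n^{\frac q{q+1}}\ell^{\frac1{q+1}}$ | $n^{\frac q{q+1}}$ |
| $q=1$ | $\sqrt n/\ell^2$ | $\sqrt{n\ell}$ | $\sqrt{n\ln\ell}/\ell$ |
| fixed $q>1$ | $\sqrt n/\ell^{1+1/q}$ | $\sqrt{n\ell}$ | $\sqrt{n\ell}$ |
| $q=\infty$ | $\sqrt n$ | $\sqrt{n\ell}$ | $\sqrt{n\ell}$ |

In the second row, [4] explicitly leaves the degree of the polylogarithm undetermined.

### The new result

For $q\ge1/2$ put
$$\delta=|1-1/q|\in[0,1],\qquad L=\min\{\ell,1/\delta\},$$
with $1/0=\infty$.

**Theorem 1.** For all $n\ge8$ and $p\in[-\infty,1]$,
$$
\mathrm{CR}(n,p)\asymp
\begin{cases}
1/p & \text{(a) if } 1/\ell\le p\le1,\\[2pt]
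\ell & \text{(b) if } |p|\le1/\ell,\\[2pt]
n^{\frac q{q+1}}\Big(1+\dfrac1{q^2\ell}\Big) & \text{(c) if } 1/\ell\le q\le1/2,\\[8pt]
n^{\frac q{q+1}}\,\dfrac{\sqrt{1+\ln L}}{L} & \text{(d) if } 1/2\le q\le1,\\[8pt]
\dfrac{\sqrt{n(1+\ln L+\delta\ell)}}{L} & \text{(e) if } 1\le q\le\infty.
\end{cases}
$$
The algorithms are deterministic, and the lower bounds also hold for randomized algorithms.

The upper bounds in (a) and (b) were known, as was the upper bound in (e) for $q$ bounded away from $1$. So was the lower bound in (a) for $p\ge(\ln\ell)/\ell$. We prove these too, so the paper is self-contained. Our algorithms are tuned to $p$, unlike the two main algorithms of [4].

There are two main new ingredients. Section 4 gives a proportional rule weighted by a negative power of each agent's remaining value; this is what beats $\sqrt n$ at $p=-1$. Section 6 gives a pipelined adversary that forces the algorithm to hedge across many value scales at once; this gives the extra $\sqrt{\log n}$ for $p<-1$.

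## 2. Preliminaries

**Conventions.** Uniform allocation gives $1\le\mathrm{CR}\le n$, so we may assume that $n$ exceeds a large absolute constant.

Since $M_p$ is concave, a randomized algorithm can be replaced by its expected allocation. For lower bounds it therefore suffices to play adaptively against a deterministic algorithm.

Our algorithms allocate up to four *copies* of each item. Scaling all shares down to restore feasibility loses a factor of at most $4$. One copy is always split uniformly, as in [1], which gives every agent utility $1/n$. We write $Y_a$ for the total utility from all copies. We write $V_a$ for the utilities of an offline comparison allocation, which in upper bounds is an optimal one.

We use the following identity together with the monotonicity of power means in the exponent. For finite $p$,
$$\frac{M_p(u')}{M_p(u)}\ \text{ is the $p$-mean of the ratios } \frac{u'_a}{u_a}\text{ with weights proportional to }u_a^p.\tag{1}$$

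**Greedy rules.** Let $g:[0,\infty)\to(0,\infty)$ be continuous and nonincreasing, and let $f(u)=\int_0^u g$. The *$g$-greedy rule* allocates item $t$ so as to maximize $\sum_a f(G_a(t))$. Here $G_a(t)$ is the utility that $a$ has received from this rule through item $t$.

The next lemma extends the "fundamental lemma" of [4] to general $g$ and to agent-dependent times. The argument is that of [1, 4].

**Lemma 2.** Let $V_a(t)$ be the utility of $a$ from items $1,\dots,t$ in any allocation. For any times $\tau_a$,
$$\sum_a V_a(\tau_a)\,g(G_a(\tau_a))\le\sum_a f(G_a(T)).$$

*Proof.* Let $P_t=\max_a v_{at}\,g(G_a(t))$. By first-order optimality, the rule gives all of item $t$ to agents attaining this maximum. By concavity, $\sum_a f(G_a)$ therefore increases by at least $P_t$ at step $t$. For $t\le\tau_a$ we have $v_{at}\,g(G_a(\tau_a))\le P_t$. Hence the left side is at most $\sum_tP_t$. ∎

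## 3. Upper bounds for $p\ge-1/2$

### Cases (a) and (b)

Use the uniform copy and a greedy copy with $g(u)=(u+1/n)^{p-1}$. Since $Y_a\le(n+1)/n$, we have $f(G_a(T))\le B\,Y_a^p$, where $B=\int_{1/(n+1)}^1s^{p-1}\,ds$. By (1) and Lemma 2,
$$\frac{M_p(V)}{M_p(Y)}\le\frac{\sum_aV_aY_a^{p-1}}{\sum_aY_a^p}\le B.$$
For $p>0$ we have $B\le1/p$. For $|p|\le1/\ell$ we have $B\le(n+1)^{|p|}\ln(n+1)\lesssim\ell$.

### Case (c)

Use the uniform copy and two greedy copies, with $g(u)=(u+1/n)^{-1}$ and $g(u)=(u+1/n)^{-q-1}$. Put $R_a=V_a/Y_a$. Lemma 2 gives
$$\sum_aR_a\le n\ln(n+1)\le 2n\ell,\qquad \sum_aR_aY_a^{-q}\le\frac{n^{1+q}}q.\tag{2}$$

Let $\xi=q\ell\ge1$ and $\Phi=A\,n^{q/(q+1)}(1+1/(q\xi))$. Choose the absolute constant $A\ge4$ so large that
$$\frac{\Phi}{4\ell}\ge \frac{Ae^{2\xi/3}}{4\xi^2}\ge e^{\xi/2}.$$
It suffices to prove $\sum_a\Delta_a\le0$, where $\Delta_a=Y_a^{-q}-\Phi^qV_a^{-q}$.

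Every agent satisfies
$$\Delta_a=Y_a^{-q}\big(1-(\Phi/R_a)^q\big)\le qY_a^{-q}\ln(R_a/\Phi)\le qR_aY_a^{-q}/\Phi.$$
By (2), at least $n/2$ agents have $R_a\le4\ell$. Since $V_a\le1$, each of these satisfies
$$\Delta_a=V_a^{-q}(R_a^q-\Phi^q)\le-\Phi^q(1-e^{-q\xi/2})\le-\frac{\Phi^q}{2}\cdot\frac{q\xi}{1+q\xi}.$$
Using (2) again,
$$\sum_a\Delta_a\le\frac{n^{1+q}}\Phi-\frac{n\Phi^q}4\cdot\frac{q\xi}{1+q\xi}\le0,$$
because $\Phi^{1+q}\ge4n^q(1+q\xi)/(q\xi)$. ∎

## 4. Upper bounds for $p\le-1/2$

### 4.1 Parameters

For $q\ge\ell$ we have $M_{-q}\le M_{-\ell}\le eM_{-q}$, and the expression in (e) is $\asymp\sqrt{n\ell}$. For both upper and lower bounds we may therefore assume $1/2\le q\le\ell$. Define
$$(\theta,K)=\begin{cases}\big(n^{\frac{1-q}{1+q}},\ 1+\ln L\big)&q\le1,\\ \big(1,\ 1+\ln L+\delta\ell\big)&q\ge1,\end{cases}$$
and
$$\Phi=\frac{\sqrt{nK/\theta}}L,\qquad m=\frac{nK}\Phi=L^2\theta\,\Phi,\qquad\Lambda=\Big(\frac mn\Big)^{1/q},\qquad W=\frac{n\Lambda}\Phi.\tag{3}$$
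Then $\Phi$ is the expression in (d) and (e). Also $1\le L\le\ell$, $1\le K\le2\ell$, and $n^{1/3}/\ell\le\Phi\le\sqrt{2n\ell}$.

We need two estimates. First, $L^\delta\le L^{1/L}\le e$. For $q\le1$ we have $K\le L$ and $q\delta=1-q$, so
$$(n/m)^\delta=(\Phi/K)^\delta=\theta\,(L\sqrt K)^{-\delta}\asymp\theta\qquad(q\le1).\tag{4}$$

Second, $W=L^2\theta\,(\Phi/K)^{1-1/q}$. For $q\le1$ this is $\asymp L^2$ by (4). For $q\ge1$ it lies in $[L^2n^{\delta/3},L^2n^\delta]$, since $n^{1/3}\le\Phi/K\le n$. In both cases
$$e^{K/3}\lesssim W\lesssim e^{2K}.\tag{5}$$

### 4.2 The algorithm

Split each arriving item into $n$ equal pieces, so that we may assume $v_{at}\le1/n$. Let $r_a(t)=1-\sum_{s\le t}v_{as}$ be the remaining value of agent $a$. Allocate four copies of item $t$.

1. Split the first copy uniformly.
2. Allocate the second copy by the $g$-greedy rule, where
$$g(u)=\frac{w(\Phi(u+1/n))}{u+1/n},\qquad w(z)=\min\{1,\sqrt{\Lambda/z}\}.$$

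By (5),
$$H:=\int_0^\infty g=\int_{\Phi/n}^\infty w(z)\frac{dz}z\le2+\max\{0,\ln W\}\lesssim K.$$
Set $N=\lceil m+nH/\Phi\rceil\lesssim m$ and $Z_a(t)=\Phi\,(G_a(t)+1/n)$.

Call $a$ *active* at item $t$ if $r_a(t-1)>Z_a(t-1)$. The $N$ active agents with smallest $r_a(t-1)$ are *urgent*; if fewer than $N$ agents are active, all of them are urgent. The other active agents are *ordinary*.

3. Give a $1/N$ share of the third copy to each urgent agent.
4. Split the fourth copy among the ordinary agents in proportion to $v_{at}\,r_a(t-1)^{-q-1}$. Discard it if all these weights vanish.

The third copy follows the idea in [2, 4] of helping agents with low utility and little remaining value. The fourth is a reweighted form of proportional allocation, whose unweighted version is analyzed in [1].

### 4.3 Analysis

The sequence $r_a$ is nonincreasing and ends at $0$, while $Z_a$ is nondecreasing. So $a$ is active exactly at items $1,\dots,\tau_a$, for some $\tau_a\ge1$. Put $z_a=Z_a(\tau_a)$. Then
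$$Y_a\ge z_a/\Phi,\qquad r_a(\tau_a)\le z_a.$$
In one step $Z_a$ at most doubles. While $a$ is active, $r_a(t-1)>\Phi/n\ge2/n$. Hence
$$r_a(t-1)\ge z_a/2\quad\text{and}\quad r_a(t)\ge r_a(t-1)/2\qquad(t\le\tau_a).\tag{6}$$

Let
$$C=\sum_aV_a^{-q}\ge n,\qquad\lambda=(m/C)^{1/q}\le\Lambda.$$
At most $C\lambda^q=m$ agents have $V_a\le\lambda$. Partition the agents into
$$A_0=\{V_a\le2z_a\},\qquad A_1=\{V_a>2z_a,\ z_a>\Lambda\},\qquad A_2=\{V_a>2z_a,\ z_a\le\Lambda\}.$$

**Step 1: the greedy copy handles all but $O(m)$ agents.** For $a\notin A_0$ we have $V_a(\tau_a)\ge V_a-r_a(\tau_a)>z_a$. Also $g(G_a(\tau_a))=\Phi w(z_a)/z_a$. Lemma 2 gives
$$\sum_{a\notin A_0}w(z_a)\le nH/\Phi.$$
On $A_2$ we have $w(z_a)=1$. On $A_1$ we have $(\Lambda/z_a)^q\le w(z_a)$, because $q\ge1/2$. Thus
$$|A_2|\le \frac{nH}\Phi\lesssim m,\qquad\sum_{A_1}z_a^{-q}\lesssim m\Lambda^{-q}=n\le C,\qquad\sum_{A_0}z_a^{-q}\le2^qC.\tag{7}$$

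**Step 2: every active agent with $r_a(t-1)\le\lambda/4$ is urgent.** By (6), such an agent has $z_a\le\lambda/2$. So either it lies in $A_2$, or it lies in $A_0$ and has $V_a\le\lambda$. There are at most $N$ such agents, which proves the claim.

**Step 3: every agent has $Y_a\gtrsim\lambda/\Phi$.** This is immediate if $z_a\ge\lambda/16$, so assume $z_a<\lambda/16$.

Associate item $t\le\tau_a$ with the interval $(r_a(t),r_a(t-1)]$, which has length $v_{at}$. These intervals are disjoint and cover $(\lambda/16,1]$. Call an interval urgent or ordinary according to the status of $a$ at that item. Let $b$ be the total length of the urgent intervals. The third copy gives
$$Y_a\ge b/N\gtrsim b/m.$$
By (6) and Step 2, every interval meeting $(\lambda/16,\lambda/8]$ is urgent, so $b\ge\lambda/16$. If $q\ge2$, then $L\le2$ and $m\le4\Phi$, and we are done.

Now let $q\le2$, and put $y=L^2\theta\lambda=m\lambda/\Phi\ge\lambda$. If $b\ge y$ we are again done. So assume $b<y$. We use the fourth copy. Define
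$$\Psi_t=\sum_{c\text{ ordinary at }t}v_{ct}\,r_c(t-1)^{-q-1},\qquad\Psi=\sum_t\Psi_t.$$

Whenever agent $c$ is ordinary, Step 2 and (6) give $r_c(t-1)\ge\mu_c:=\max\{\lambda/4,z_c/2\}$. Its total contribution to $\Psi$ is therefore at most
$$\int_0^\infty\max\{r,\mu_c\}^{-q-1}dr=(1+1/q)\,\mu_c^{-q}.$$
Use $\mu_c\ge z_c/2$ on $A_0\cup A_1$, and $\mu_c\ge\lambda/4$ on $A_2$. Then (7) gives
$$\Psi\lesssim C+m\lambda^{-q}=2m\lambda^{-q}.\tag{8}$$

Sum over the items at which $a$ is ordinary and $v_{at}>0$. By Cauchy–Schwarz,
$$Y_a\ge\sum_t\frac{v_{at}^2\,r_a(t-1)^{-q-1}}{\Psi_t}\ge\frac1\Psi\Big(\sum_tv_{at}\,r_a(t-1)^{-(q+1)/2}\Big)^2.$$
The ordinary intervals cover $(0,1]$ except for a set of measure at most $b+\lambda/16\le2y$. The function $r^{-(q+1)/2}$ is decreasing, and by (6) it varies by a bounded factor on each interval.

We also have $2y\le n^{-1/5}\le e^{-L/5}$. Indeed, $y\le L^2\theta\Lambda$, which is at most $n^{-q/(q+1)}\ell^{O(1)}$ for $1/2\le q\le1$ and at most $n^{-1/4}\ell^{O(1)}$ for $1\le q\le2$. Consequently
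$$Y_a\gtrsim I^2/\Psi,\qquad\text{where } I=\int_{2y}^1r^{(1-q)/2}\,\frac{dr}r.\tag{9}$$

To bound $I$, note that $|1-q|=q\delta\le2/L$.

- If $q\ge1$, integrate only over $[2y,2ye^{L/5}]$. This gives $I^2\gtrsim L^2y^{1-q}\gtrsim L^2\lambda^{1-q}$, since $L^{q-1}\le e^2$.
- If $q\le1$, integrate only over $[e^{-L/5},1]$. This gives $I^2\gtrsim L^2$. Moreover, $\theta\lambda^{1-q}\le\theta\Lambda^{1-q}=\theta(m/n)^\delta\lesssim1$ by (4).

In both cases $I^2\gtrsim L^2\theta\lambda^{1-q}$. By (8), (9) and (3),
$$Y_a\gtrsim L^2\theta\lambda/m=\lambda/\Phi.$$

**Step 4: conclusion.** Use $Y_a\ge z_a/\Phi$ on $A_0\cup A_1$, and Step 3 on $A_2$. By (7), for an absolute constant $c_0$,
$$\sum_aY_a^{-q}\le\Phi^q(2^q+c_0)C+c_0m\,(c_0\Phi/\lambda)^q=(2^q+c_0+c_0^{1+q})\,\Phi^qC.$$
Since $q\ge1/2$, taking $q$-th roots gives $M_p(V)\lesssim\Phi\,M_p(Y)$. This proves the upper bounds in (d) and (e). ∎

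## 5. Lower bounds for $p\ge-\ell^{-1/2}$

We use many small upper-triangular instances. Such instances go back to Karp, Vazirani and Vazirani [5]. Versions with rapidly growing values are used for Nash welfare in [1, 4, 6].

The gadget $\mathcal T(s,k,\lambda)$ acts on $s$ agents for $k\le s$ rounds. In round $j$, an item arrives that is worth $2^{j-k}\lambda$ to the $s-j+1$ unretired agents of the gadget and $0$ to everyone else. After it is allocated, the unretired agent with the least utility from the gadget *retires*. The comparison allocation gives the item to this agent.

If $a$ retires in round $j$, then $V_a=2^{j-k}\lambda$. The first $j$ items generate total utility at most $2V_a$, so
$$\text{the online utility of $a$ from the gadget is at most }\frac{2V_a}{s-j+1}.\tag{10}$$
Each agent sees total value at most $2\lambda$ in the gadget.

**Lemma 3.** Let $k\ge1$ be an integer with $k2^k\le n$. Suppose every agent has so far seen total value at most $2^{-k}/k$. Given a set $A$ of agents, finish the instance as follows.

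- Split $A$ into groups of size $k$ and at most one smaller group. On each group, of size $s$ say, run $\mathcal T(s,s,1/4)$.
- Present a last item that each of the $n$ agents values at its entire remaining value.

Then $V_a\in[2^{-k-1},1/4]$ for $a\in A$, and $\sum_{a\in A}\sqrt{kU_a/V_a}\lesssim n$.

*Proof.* No agent sees total value above $1$ before the last item, so the instance is valid. The range of $V_a$ is immediate.

Let $y_a$ be the share of the last item given to $a$. Let $i_a$ be the number of unretired agents in its group just before $a$ retires. By (10), $U_a\le2^{-k}/k+2V_a/i_a+y_a$, so
$$kU_a/V_a\le2+2k/i_a+2ny_a.$$
In each group, $\sum_a\sqrt{k/i_a}\le2k$, and there are at most $2n/k$ groups. Finally, $\sum_a\sqrt{ny_a}\le n$ by Cauchy–Schwarz. ∎

Below, let $\pi_a=V_a^p/\sum_cV_c^p$.

### The range $p\ge-6/\ell$

For $p\ge1/2$ there is nothing to prove. Otherwise take $k=\lfloor\min\{1/p,\ell\}/2\rfloor$ if $p>0$, and $k=\lfloor\ell/2\rfloor$ if $p\le0$. Then $k2^k\le4^k\le n$.

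Apply Lemma 3 at the start, with $A$ the set of all agents. Since $|p|k\le3$, we have $\pi_a\le8/n$. By (1), comparing the $p$-mean with the $1/2$-mean,
$$\frac{\mathrm{ALG}}{\mathrm{OPT}}\le\Big(\sum_a\pi_a\sqrt{U_a/V_a}\Big)^2\lesssim\frac1k.$$
This proves the lower bounds in (a) and (b). It also proves (c) for $q\le6/\ell$, where the claimed expression is $\asymp\ell$.

### The range $6/\ell\le q\le\ell^{-1/2}$

Put
$$\xi=q\ell,\quad k=\lceil1/q\rceil,\quad D=\lceil e^\xi/\xi\rceil,\quad s=kD,\quad\lambda=2^ks^2/n.$$
Then $q\xi\le1$ and $2\le D\le e^\xi$. The expression in (c) is at most $2s$, so it suffices to prove $\mathrm{OPT}/\mathrm{ALG}\gtrsim s$.

Run $\lfloor n/s\rfloor$ disjoint gadgets $\mathcal T(s,k,\lambda)$. Let $B$ be the set of agents who retire in them, so that $|B|\ge n/(2D)$.

Since $k\le\ell/6+1$ and $s\le ke^{\sqrt\ell}$, we have $2k4^ks^2\le n$. Hence $2\lambda\le2^{-k}/k$ and $k2^k\le n$. We can therefore finish the instance by Lemma 3, with $A$ the complement of $B$.

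Because $kq\le2$ and $D^q\le e$, we have $(2^ks^2)^q\lesssim1$. Thus $V_a^{-q}\asymp n^q=e^\xi$ on $B$, while $V_a^{-q}\asymp1$ on $A$. As $|B|e^\xi\gtrsim n\xi$,
$$\pi_a\lesssim1/|B|\quad(a\in B),\qquad\pi_a\lesssim1/(n\xi)\quad(a\in A).$$

For $a\in B$, (10) gives $U_a\le4V_a/s+y_a$, where $y_a$ is its share of the last item. Also $V_a\ge s^2/n$. Using $\ln z\le z$,
$$\sum_{a\in B}\pi_a\ln\frac{sU_a}{V_a}\le\sum_{a\in B}\pi_a\Big(4+\frac{ny_a}s\Big)\lesssim1.$$
For $A$, use $\ln z\le2\sqrt z$, $\ln D\le\xi$ and Lemma 3:
$$\sum_{a\in A}\pi_a\ln\frac{sU_a}{V_a}\le\sum_{a\in A}\pi_a\Big(\ln D+2\sqrt{kU_a/V_a}\Big)\lesssim1.$$
By (1), comparing the $p$-mean with the geometric mean, $s\cdot\mathrm{ALG}/\mathrm{OPT}\lesssim1$. ∎

## 6. Lower bounds for $p\le-\ell^{-1/2}$

### 6.1 The pipelined adversary

The instance has two phases. In the first, agents at $k$ different value scales compete for the same items, and the adversary then selects a scale that the algorithm has neglected. In the second, it repeatedly halves the pool of agents at that scale. The second phase refines the nested construction of [4].

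**Lemma 4.** Let $0<q<\infty$ and $0<\bar\lambda\le1/4$. Let $k\ge1$ be an integer, and let $m$ be a real number with $k\le m\le n/(8k)$. There is an integer $J\ge1$ with
$$\frac n{8mk}<2^J\le\frac nm$$
such that the following holds. For every deterministic algorithm there is $\lambda\in[2^{-k}\bar\lambda,\bar\lambda]$ such that, for any $0<\rho_1\le\dots\le\rho_J$, some instance has
$$\frac{\mathrm{OPT}}{\mathrm{ALG}}\ge\frac\lambda u\,Q^{-1/q},$$
where
$$u=\frac{32\lambda m}{nk}+\frac{4k}n+\frac2m\sum_{j=1}^J\frac{\rho_j}{2^j},\qquad Q=1+\sum_{j=1}^J2^j\Big(\frac\lambda{\rho_j}\Big)^q+(2\lambda)^q\,\frac nm.$$

*Proof.* Let $m'=k\lceil m/k\rceil\in[m,2m]$. Let $h=2^J$ be the largest power of two with $2m'kh\le n$. Then $h\ge2$ and $m'h>n/(4k)$, and the bounds on $2^J$ follow.

*Phase 1.* Choose $m'$ disjoint *blocks* of $2kh$ agents. Arrange them in $m'/k$ *lanes*, each with blocks numbered $1,\dots,k$. Put $\lambda_j=2^{j-k}\bar\lambda$ for $1\le j\le k$.

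Each lane has its own items, numbered $2,\dots,2k$ and presented in that order. For $1\le b,j\le k$, item $b+j$ is worth $\lambda_j$ to the unretired agents of block $b$ in that lane. All other values are $0$. After this item is allocated, the $h$ poorest unretired agents of block $b$ retire. They form the block's *level-$j$ cell*, and we associate item $b+j$ with this cell.

Let $X_j$ be the total amount of items allocated to agents who value them at $\lambda_j$. There are fewer than $2m'$ items, so $\sum_jX_j\le2m'$.

Let $E_i$ be the total utility of all level-$i$ cells. Each cell consists of the $h$ poorest of at least $kh$ agents, so $E_i\le\frac1k\sum_{j\le i}\lambda_jX_j$. Therefore
$$\sum_{i=1}^k\frac{E_i}{\lambda_i}\le\frac1k\sum_jX_j\sum_{i\ge j}2^{j-i}\le\frac{4m'}k.$$
Choose $i$ with $E_i/\lambda_i\le4m'/k^2$, and put $\lambda=\lambda_i$. Let $P_J$ be the union of the $m'$ level-$i$ cells. Its average utility is at most
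$$\frac{4\lambda}{k^2h}\le\frac{32\lambda m}{nk}.$$
These cells have pairwise distinct associated items. Every agent still has remaining value at least $1-2\bar\lambda\ge1/2$.

*Phase 2.* For $j=J,J-1,\dots,1$, do the following.

- Present one item, valued only by $P_j$, that lowers the remaining value of every member of $P_j$ to $\min\{\rho_j,1/2\}$.
- Form $P_{j-1}$ by keeping the poorer half of the members of $P_j$ in each cell.

Thus $|P_j|=m'2^j$. Next present one item, valued only by $P_0$, that exhausts the remaining value of its members. Finally, for each agent outside $P_0$, present a private item worth its remaining value. All total values are now $1$.

*Online utilities.* Halving never increases the average utility of the pool. The item for $P_J$ raises the average by at most $1/(m'h)\le4k/n$. For $1\le j\le J$, the item for $P_{j-1}$ raises it by at most $\rho_j/(m'2^{j-1})$. So the final average utility of $P_0$ is at most $u$. By convexity,
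$$\sum_aU_a^{-q}\ge m'u^{-q}.$$

*Offline utilities.* The set $P_0$ contains one agent from each level-$i$ cell. Give each of them its cell's item, worth $\lambda$. Give every other agent its private item. For $a\in P_j\setminus P_{j-1}$ this is worth $\min\{\rho_j,1/2\}$, and for $a\notin P_J$ it is worth at least $1/2$. Hence
$$\sum_aV_a^{-q}\le m'\lambda^{-q}+m'\sum_j2^j\rho_j^{-q}+2^qn\le m'\lambda^{-q}Q.$$
Comparing the two sums proves the lemma. ∎

### 6.2 Case (c) for $\ell^{-1/2}\le q\le1/2$

Here the claimed expression is at most $2\Phi$, where $\Phi=n^{q/(q+1)}$. Apply Lemma 4 with
$$k=\lceil1/q\rceil,\qquad m=\frac{nk}\Phi,\qquad\bar\lambda=\frac{2^kk\Phi}n,\qquad\rho_j=3^{j-J}.$$
The hypotheses hold for large $n$, since $k\le\sqrt\ell+1$ and $e^{2\sqrt\ell/3}\le\Phi\le n^{1/3}$.

We have $\lambda\ge k\Phi/n$, and $\frac2m\sum_j\rho_j2^{-j}\le6/(m2^J)\le48k/n$. Hence $u\le84\lambda/\Phi$.

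Next,
$$\sum_j2^j\rho_j^{-q}\le2^J\sum_{i\ge0}(\sqrt3/2)^i\le8n/m.$$
Since $(2^kk)^q\le16$ and $\Phi^{1+q}=n^q$, we also have $\lambda^qn/m\le16/k\le16q$. Thus $Q\le1+160q$, so $Q^{1/q}\lesssim1$.

Lemma 4 gives $\mathrm{CR}\gtrsim\Phi$, which completes (c).

### 6.3 Cases (d) and (e)

Use the parameters of Section 4.1. Apply Lemma 4 with this $m$ and with
$$k=\lceil K/6\rceil,\qquad\bar\lambda=\Lambda/4.$$
The hypotheses hold because $8kK\le\Phi\le n$ for large $n$. Put
$$\gamma=\frac{1-q}{1+q},\qquad S=\sum_{j=1}^J2^{j\gamma},\qquad\rho_j=\lambda\,S^{1/q}\,2^{2j/(q+1)}.$$
Direct substitution gives
$$\sum_j2^j(\lambda/\rho_j)^q=1,\qquad\sum_j\rho_j2^{-j}=\lambda S^{1+1/q}.$$
Also $(2\lambda)^qn/m\le1$. So $Q\le3$ and $Q^{1/q}\le9$.

It remains to show that each of the three terms of $u$ is $\lesssim\lambda/\Phi$.

*First term.* It equals $32\lambda K/(k\Phi)\le192\lambda/\Phi$.

*Second term.* By (5), $W\gtrsim e^{2k}\ge k2^k$. Hence $\lambda\ge2^{-k}W\Phi/(4n)\gtrsim k\Phi/n$, as required.

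*Third term.* We have $J\le2\ell$ and $|\gamma|=\delta q/(1+q)\in[\delta/3,1]$. Bounding $S$ both termwise and as a geometric series gives
$$S\lesssim L\max\{1,2^{J\gamma}\}.$$
If $q\ge1$, then $S^{1+1/q}\lesssim L^2=L^2\theta$. If $q\le1$, then $1+1/q=2+\delta$ and $\gamma(1+1/q)=\delta$, so by (4),
$$S^{1+1/q}\lesssim L^{2+\delta}(n/m)^\delta\lesssim L^2\theta.$$
In both cases the third term is $\lesssim\lambda L^2\theta/m=\lambda/\Phi$.

Lemma 4 gives $\mathrm{CR}\gtrsim\Phi$. This completes the proof of Theorem 1. ∎

## 7. Why binary instances cannot give the egalitarian bound

The hard instances of [4] are *binary*: all positive values of any one item are equal. Our pipeline is not binary, and this is necessary.

**Proposition 5.** On binary instances, egalitarian welfare admits an $O(\sqrt n)$-competitive algorithm.

*Proof.* Run copies 1–3 of Section 4.2 with $\Phi=\sqrt n$ and $N=\lceil5\sqrt n\rceil$, but allocate copy 2 by water-filling. That is, raise the lowest values $G_a$ among the agents who value the item. On binary instances, water-filling is $g$-greedy for every $g$ simultaneously.

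We may therefore put $\lambda=\mathrm{OPT}$ and apply Lemma 2 with
$$g(u)=\frac{\Phi\lambda}{(\lambda+\Phi(u+1/n))^2},\qquad\int_0^\infty g\le1.$$
An agent with $z_a\le\lambda/2$ has $V_a(\tau_a)\ge\lambda/2$ and $g(G_a(\tau_a))\ge4\Phi/(9\lambda)$. So there are at most $9n/(2\Phi)\le N$ such agents.

By (6), the conclusion of Step 2 in Section 4.3 holds. As at the start of Step 3, every agent then has $z_a\ge\lambda/16$ or $b\ge\lambda/16$. In either case $Y_a\gtrsim\lambda/\sqrt n$. ∎
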